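\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usetikzlibrary{decorations.pathmorphing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Comm}{Comm}

\title[Comparing the definitions of approximate lattices]{A short comparison of the definitions of approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are several ways to say that a discrete approximate subgroup of a locally compact group has finite co-volume. Machado compared them by means of transverse measures, the Massicot--Wagner argument and Hrushovski's quasi-model theorem.

We give a short and self-contained proof of his comparison theorem. It needs little more than weak compactness in Hilbert spaces and the mean ergodic theorem. Two of the conclusions become stronger. The fourth power of a $\star$-approximate lattice, and not only the eighth, contains a model set. Moreover, every BH-approximate lattice is an approximate lattice, which answers a question of Machado.
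\end{abstract}

\maketitle

\section{Introduction}

A subset $\Lambda$ of a group $G$ is an \emph{approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and finitely many left translates of $\Lambda$ cover $\Lambda^2$. When $G$ is locally compact, the analogues of lattices should be the uniformly discrete approximate subgroups of finite co-volume. The guiding examples are the \emph{model sets} of Meyer \cite{Meyer}. These are obtained from a lattice in a product $G\times H$ by keeping the points whose second coordinate lies in a bounded window and projecting them to $G$. Meyer showed that in abelian groups all co-compact examples arise in this way, up to commensurability.

As there is no quotient space $G/\Lambda$, finite co-volume has been given several meanings. Bj\"orklund and Hartnick \cite{BH} replaced the quotient by the \emph{invariant hull}, the closure of the set of left translates of $\Lambda$. Asking for an invariant measure on the hull gives \emph{strong approximate lattices}, and asking for stationary measures gives \emph{BH-approximate lattices}. Machado's \emph{$\star$-approximate lattices} \cite{MacHigher} carry an invariant measure on a slightly larger space. Finally, Hrushovski \cite{Hru} calls $\Lambda$ an \emph{approximate lattice} if $G=\Lambda\mathcal F$ for a set $\mathcal F$ of finite Haar measure. Precise definitions are in \S\ref{Section: Definitions}.

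These notions were compared by Machado in \cite[Thm.~1.1]{MacDef}. The purpose of this paper is to give a simpler proof of that theorem. We obtain it in a sharper form, which leads to Figure \ref{Figure}.

\begin{figure}[h]
\centering
\begin{tikzcd}[column sep=small]
\text{strong a.l.} \arrow[r,Rightarrow] & \text{$\star$-a.l.} \arrow[r,Rightarrow] \arrow[d,rightsquigarrow] & \text{approximate lattice} \arrow[r,Leftrightarrow] & \text{BH-a.l.} \\
& \text{model set} & \text{uniform a.l.} \arrow[u,Rightarrow] &
\end{tikzcd}
\caption{Double arrows are implications. The wavy arrow reads ``is commensurable with a''.}\label{Figure}
\end{figure}

\begin{theorem}\label{Theorem: Main}
Let $G$ be a second countable locally compact group.
\begin{enumerate}
\item If $\Lambda$ is a $\star$-approximate lattice in $G$, then $\Lambda^4$ contains a model set commensurable with $\Lambda$.
\item For $G=F_2\times\mathbb R/\mathbb Z$, with $F_2$ the free group of rank two, some uniform approximate lattice in $G$ is commensurable with no $\star$-approximate lattice.
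\item Every approximate lattice in $G$ is a BH-approximate lattice.
\item Every BH-approximate lattice $\Lambda$ in $G$ is an approximate lattice, both in $G$ and in $\overline{\Comm_G(\Lambda)}$.
\end{enumerate}
\end{theorem}

In \cite{MacDef}, part (1) is stated with $\Lambda^8$. Part (4) asserts there that $\Lambda$ is contained in an approximate lattice $\Lambda^*$ of $\overline{\Comm_G(\Lambda)}$, and makes no claim of commensurability. Since $\Lambda^4\subset\Lambda^8$ and we may take $\Lambda^*=\Lambda$, Theorem \ref{Theorem: Main} contains \cite[Thm.~1.1]{MacDef}. Part (4) also answers \cite[Question 2]{MacDef}, which asks whether BH-approximate lattices are approximate lattices. We know of no earlier answer.

We now describe the four arguments and what they owe to earlier work.

Part (1) is proved in \cite{MacDef} by feeding transverse measures into a version of the Massicot--Wagner argument \cite{MW,HKP}. We use instead the orthogonal representation of $\langle\Lambda\rangle$ defined by the autocorrelation of an invariant measure. A vector of minimal norm in a weakly compact set turns out to be almost periodic along $\Lambda$, and the internal group $H$ is then a closure in an orthogonal group. In the abelian setting, Baake and Moody \cite{BM} built internal groups from autocorrelations, and Strungaru \cite{Str} studied the almost periodic part of the autocorrelation of a Meyer set. For non-abelian autocorrelation see \cite{BHP}. Minimising a norm over a weak orbit closure is a classical device in the Jacobs--de Leeuw--Glicksberg theory \cite{dLG}, and is close in spirit to the use of minimal flows in \cite{KP}. Our observation is that it survives the passage from groups to approximate groups.

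Part (2) is deduced in \cite{MacDef} from an example of Hrushovski \cite[\S7.9]{Hru}. We verify a small example by hand: the graph of a Brooks quasi-morphism \cite{Brooks}, wound around a circle. The idea that quasi-morphisms obstruct good models comes from \cite{HKP,MacClosed,Hru}. Our example is a variant of the twisted sets of Bj\"orklund and Hartnick \cite{BHQuasi}, who showed directly that the hulls of such sets have no invariant measure.

For part (3) we follow \cite{MacDef} in averaging a measure that comes from Haar measure on $\mathcal F$. Pushing this measure straight to the hull removes the need for periodization maps and the Hahn--Banach theorem.

Part (4) is where most is saved. The proof in \cite{MacDef} rests on Hrushovski's quasi-model theorem, a Schreiber-type theorem that depends on the Gleason--Yamabe theorem, and joinings. Ours combines the mean ergodic theorem with Fatou's lemma.

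\subsection{Outline of the paper}
Notation and two counting lemmas are in \S\ref{Section: Preliminaries}. The definitions and their first consequences are in \S\ref{Section: Definitions}. We build good models in \S\ref{Section: Laminarity}, study stationary measures in \S\ref{Section: Stationary} and give the example in \S\ref{Section: Example}. These three sections are independent of one another. Theorem \ref{Theorem: Main} is assembled in \S\ref{Section: End}. Apart from basic properties of the Chabauty space, we only quote textbook measure theory and functional analysis.

\section{Preliminaries}\label{Section: Preliminaries}

Throughout, $G$ is a second countable locally compact group and $m$ is a \emph{right} Haar measure on $G$. We do not assume that $G$ is unimodular.

\subsection{Approximate subgroups and good models}
Let $\Lambda$ be an approximate subgroup. We write $\Gamma:=\langle\Lambda\rangle$ and fix a finite set $F$ with $\Lambda^2\subset F\Lambda$. After discarding the translates that miss $\Lambda^2$, we have $F\subset\Gamma$. By induction,
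\begin{equation}\label{Equation: Powers}
\Lambda^{k+1}\subset F^k\Lambda\qquad(k\geq1).
\end{equation}
Two symmetric sets are \emph{commensurable} if each is covered by finitely many left translates of the other. By symmetry, the same then holds for right translates. The powers of $\Lambda$ are approximate subgroups commensurable with $\Lambda$. The elements $g\in G$ for which $g\Lambda g^{-1}$ is commensurable with $\Lambda$ form a subgroup $\Comm_G(\Lambda)$. It contains $\Lambda$, because $\lambda^{\pm1}\Lambda\lambda^{\mp1}\subset F^2\Lambda$ for $\lambda\in\Lambda$.

\begin{definition}[see \cite{MacClosed}]
A \emph{good model} of an approximate subgroup $\Xi$ is a homomorphism $\tau\colon\langle\Xi\rangle\to H$ to a locally compact group such that $\tau(\Xi)$ is relatively compact and $\tau^{-1}(U)\subset\Xi$ for some neighbourhood $U$ of the identity. An approximate subgroup commensurable with such a $\Xi$ is \emph{laminar}.
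\end{definition}

Shrinking $H$ and $U$, we always assume that $\tau$ has dense image and that $U$ is open, symmetric and relatively compact. If $W\subset H$ is a neighbourhood of the identity, then finitely many sets $\tau(\gamma)W$ cover $\overline{\tau(\Xi)}$. Hence
\begin{equation}\label{Equation: Covering}
\text{$\Xi$ is covered by finitely many left translates of $\tau^{-1}(W)$.}
\end{equation}

\subsection{Uniform discreteness and separated sets}
An approximate subgroup $\Lambda\subset G$ is \emph{uniformly discrete} if $e$ is isolated in $\Lambda^2$. It then has finitely many points in each compact set, and by \eqref{Equation: Powers} so does every $\Lambda^k$. In particular, each $\Lambda^k$ is closed and $\Gamma$ is countable.

Let $A\subset G$ be symmetric. We call $B\subset G$ \emph{$A$-separated} if the sets $Ba$, $a\in A$, are pairwise disjoint, that is, if $B^{-1}B\cap A^2\subset\{e\}$. This property is preserved by left translation of $B$. If $\Lambda$ is uniformly discrete, then for every $k$ there is a compact $\Lambda^k$-separated neighbourhood of the identity. The next two lemmas are variants of arguments from \cite[App.~A]{Hru}.

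\begin{lemma}\label{Lemma: Counting}
Let $A\subset G$ be countable and symmetric, and let $B,E\subset G$ be Borel. If $B$ is $A$-separated, then $m(B\cap EA)\leq m(BA\cap E)$.
\end{lemma}

\begin{proof}
We have $m(B\cap EA)\leq\sum_{a\in A}m(B\cap Ea)=\sum_{a\in A}m(Ba^{-1}\cap E)=m(BA\cap E)$.
\end{proof}

\begin{lemma}\label{Lemma: Greedy}
If $\Lambda\subset G$ is a uniformly discrete approximate subgroup, then there is a $\Lambda^2$-separated Borel set $B$ with $B\Lambda^4=G$.
\end{lemma}

\begin{proof}
Cover $G$ by a sequence $(V_n)$ of compact $\Lambda^2$-separated sets. Put $B_n:=V_n\setminus\bigcup_{j<n}B_j\Lambda^4$ and $B:=\bigcup_nB_n$. Then $B^{-1}B\cap\Lambda^4=\{e\}$, and $V_n\subset B\Lambda^4$ for all $n$.
\end{proof}

\subsection{The Chabauty space and hulls}
Let $\mathcal C(G)$ be the set of closed subsets of $G$ with the Chabauty--Fell topology. It is a compact metrizable space on which $G$ acts continuously by left translation. A sequence $X_n$ converges to $X$ exactly when every point of $X$ is a limit of points $x_n\in X_n$ and every accumulation point of such a sequence lies in $X$. See \cite{Fell,BH} for these facts. In particular, $\{X:X\cap K\neq\emptyset\}$ is closed when $K$ is compact.

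The \emph{invariant hull} and the \emph{extended hull} of a uniformly discrete approximate subgroup $\Lambda$ are
$$\Omega_\Lambda:=\overline{\{g\Lambda:g\in G\}},\qquad\Omega^{ext}_\Lambda:=\{X\in\mathcal C(G):X^{-1}X\subset\Lambda^2\}.$$
Since $\Lambda^2$ is closed, $\Omega^{ext}_\Lambda$ is closed. It is $G$-invariant and contains $\Lambda$, so it contains $\Omega_\Lambda$.

A Borel probability measure $\nu$ on either hull is \emph{proper} if $\nu(\{\emptyset\})=0$. Given a Borel probability measure $\mu$ on $G$, let $\mu*\nu$ be the image of $\mu\otimes\nu$ under $(g,X)\mapsto gX$. We call $\nu$ \emph{$\mu$-stationary} if $\mu*\nu=\nu$, and we write
$$\mu_n:=\frac1n\sum_{k=1}^n\mu^{*k}.$$
Finally, $\mu$ is \emph{admissible} if it is absolutely continuous and its support generates $G$ as a semigroup.

\section{The notions of approximate lattice}\label{Section: Definitions}

\subsection{The definitions}

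\begin{definition}[\cite{BH,Hru,MacHigher}]
A uniformly discrete approximate subgroup $\Lambda$ of $G$ is:
\begin{enumerate}
\item an \emph{approximate lattice} if $\Lambda\mathcal F=G$ for some $\mathcal F$ of finite left Haar measure, and a \emph{uniform} one if $\mathcal F$ can be chosen compact;
\item a \emph{strong approximate lattice} if $\Omega_\Lambda$ carries a proper $G$-invariant probability measure;
\item a \emph{$\star$-approximate lattice} if $\Omega^{ext}_\Lambda$ carries a proper $G$-invariant probability measure;
\item a \emph{BH-approximate lattice} if, for every admissible $\mu$, the hull $\Omega_\Lambda$ carries a proper $\mu$-stationary probability measure.
\end{enumerate}
\end{definition}

Taking inverses, $\Lambda$ is an approximate lattice if and only if there is a Borel set $\mathcal F$ with
\begin{equation}\label{Equation: Covolume}
\mathcal F\Lambda=G\qquad\text{and}\qquad m(\mathcal F)<\infty.
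\end{equation}
From now on $\mathcal F$ denotes such a set.

\begin{definition}[\cite{Meyer,BH}]
Let $H$ be a locally compact group and let $\widetilde\Gamma\subset G\times H$ be a lattice whose projection to $G$ is injective and whose projection to $H$ has dense image. Let $U\subset H$ be a symmetric relatively compact neighbourhood of the identity. The image of $\widetilde\Gamma\cap(G\times U)$ in $G$ is called a \emph{model set}.
\end{definition}

\subsection{Elementary results}
We need three short lemmas. The first is due to Hrushovski \cite[App.~A]{Hru}, and the third is essentially in \cite{MacClosed}.

\begin{lemma}\label{Lemma: Unimodular}
Let $\Lambda$ be an approximate lattice in $G$ and let $V$ be a compact $\Lambda$-separated neighbourhood of the identity. Then $G$ is unimodular and
$$m(\mathcal F\cap gV\Lambda)\geq m(V)\qquad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
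Lemma \ref{Lemma: Counting} with $A=\Lambda$, $B=gV$ and $E=\mathcal F$ gives $m(gV)\leq m(\mathcal F\cap gV\Lambda)\leq m(\mathcal F)$. So the modular homomorphism $g\mapsto m(gV)/m(V)$ is bounded, and therefore trivial.
\end{proof}

\begin{lemma}\label{Lemma: Closed subgroups}
An approximate lattice $\Lambda$ in $G$ is an approximate lattice in every closed subgroup $L$ that contains it.
\end{lemma}

\begin{proof}
For every $g\in G$ we have $(L\cap g^{-1}\mathcal F)\Lambda=L$. So it suffices to find $g$ with $m_L(L\cap g^{-1}\mathcal F)<\infty$, where $m_L$ is a right Haar measure on $L$. Let $K\subset G$ be compact with $m(K)>0$. By Fubini's theorem and the right invariance of $m$,
$$\int_Km_L(L\cap g^{-1}\mathcal F)\,dm(g)=\int_Lm(Kl\cap\mathcal F)\,dm_L(l)=\int_{\mathcal F}m_L(L\cap K^{-1}y)\,dm(y).$$
If $L\cap K^{-1}y$ contains a point $l$, then it lies in $(L\cap K^{-1}K)l$. The last integral is thus at most $m(\mathcal F)\,m_L(L\cap K^{-1}K)$, which is finite.
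\end{proof}

\begin{lemma}\label{Lemma: Model set}
Let $\Lambda$ be an approximate lattice in $G$. Suppose that $\Lambda^4$ has a good model $\tau\colon\Gamma\to H$ with $H$ second countable and $\tau^{-1}(U)\subset\Lambda^4$. Then $\tau^{-1}(U)$ is a model set commensurable with $\Lambda$.
\end{lemma}

\begin{proof}
Commensurability follows from \eqref{Equation: Powers} and \eqref{Equation: Covering}. It remains to see that the graph $\widetilde\Gamma$ of $\tau$ is a lattice in $G\times H$. It is discrete because $e$ is isolated in $\tau^{-1}(U)\subset\Lambda^4$. Given $(g,h)\in G\times H$, use density to pick $\gamma\in\Gamma$ and $u\in U$ with $h=u\tau(\gamma)$. Write $g\gamma^{-1}=y\lambda$ with $y\in\mathcal F$ and $\lambda\in\Lambda$. Then
$$(g,h)=\bigl(y,u\tau(\lambda)^{-1}\bigr)\bigl(\lambda\gamma,\tau(\lambda\gamma)\bigr).$$
So $E\widetilde\Gamma=G\times H$, where $E:=\mathcal F\times U\tau(\Lambda)$ has finite right Haar measure. By Lemma \ref{Lemma: Unimodular} applied to $\widetilde\Gamma$, the group $G\times H$ is unimodular. Its Haar measure therefore induces an invariant measure on $(G\times H)/\widetilde\Gamma$, whose total mass is at most the measure of $E$.
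\end{proof}

\section{Laminarity and vectors of minimal norm}\label{Section: Laminarity}

The aim of this section is the following.

\begin{proposition}\label{Proposition: Laminar}
Let $\Lambda$ be a $\star$-approximate lattice in a unimodular group $G$. Then $\Lambda^4$ has a good model with second countable target.
\end{proposition}

We first turn the invariant measure into a representation.

\begin{lemma}\label{Lemma: Representation}
Under these assumptions, there are an orthogonal representation $\pi$ of $\Gamma$ on a real Hilbert space $\mathcal H$ and vectors $v,z\in\mathcal H$ such that:
\begin{enumerate}
\item[(a)] $\langle\pi(\gamma)v,v\rangle=0$ for all $\gamma\in\Gamma\setminus\Lambda^2$;
\item[(b)] $\langle\pi(\lambda)v,z\rangle=\|v\|^2>0$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a proper invariant probability measure on $\Omega^{ext}_\Lambda$. For sets $A,A'$ contained in some power $\Lambda^k$, consider
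$$E\longmapsto\int|XA\cap XA'\cap E|\,d\nu(X),\qquad E\subset G\text{ Borel}.$$
As $(XA)^{-1}XA\subset\Lambda^{2k+2}$, the integrand is at most $1$ when $E$ is $\Lambda^{k+1}$-separated.\footnote{If $E$ is also compact, the integrand is the indicator function of the union of the closed sets $\{X:Xa\cap Xa'\cap E\neq\emptyset\}$ over $a\in A$, $a'\in A'$. By the monotone class theorem it is then a Borel function of $X$ for every Borel set $E$.} We thus get a Radon measure on $G$, which is left invariant because $\nu$ is invariant. Since $G$ is unimodular, it equals $\kappa(A,A')\,m$ for some number $\kappa(A,A')\geq0$.

The kernel $\kappa$ is symmetric. It is positive semi-definite since, for real $c_i$ and $0<m(E)<\infty$,
$$m(E)\sum_{i,j}c_ic_j\kappa(A_i,A_j)=\int\sum_{y\in E}\Bigl(\sum_ic_i\mathbf 1_{XA_i}(y)\Bigr)^2d\nu(X)\geq0.$$
So there is a real Hilbert space $\mathcal H$, topologically spanned by vectors $v_A$, with $\langle v_A,v_{A'}\rangle=\kappa(A,A')$. The right invariance of $m$ gives $\kappa(A\gamma,A'\gamma)=\kappa(A,A')$ for $\gamma\in\Gamma$. Hence $\pi(\gamma)v_A:=v_{A\gamma^{-1}}$ defines an orthogonal representation.

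Take $v:=v_{\{e\}}$ and $z:=v_\Lambda$. We have $v\neq0$ because $\nu$ is proper. If $\gamma\notin\Lambda^2$, then $X\gamma^{-1}\cap X=\emptyset$ for all $X\in\Omega^{ext}_\Lambda$, which gives (a). If $\lambda\in\Lambda$, then $X\lambda^{-1}\cap X\Lambda=X\lambda^{-1}$, which gives (b).
\end{proof}

The next lemma is the key step. It replaces $v$ with an almost periodic vector.

\begin{lemma}\label{Lemma: Minimal vector}
There is a non-zero vector $w\in\mathcal H$ such that $\pi(\Lambda^k)w$ is relatively compact in norm for every $k\geq 1$, and $\langle\pi(\gamma)w,w\rangle=0$ for all $\gamma\in\Gamma\setminus\Lambda^4$.
\end{lemma}

\begin{proof}
Let $C$ be the weak closure of $\pi(\Lambda)v$. It is weakly compact and the norm is weakly lower semi-continuous, so $C$ has an element $w$ of minimal norm. By (b) we have $\langle w,z\rangle=\|v\|^2$, so $w\neq0$.

The set $\pi(F^k)C$ is weakly compact, and all its elements have norm at least $\|w\|$. By \eqref{Equation: Powers} it contains $\pi(\Lambda^k)\pi(\Lambda)v$, and hence $\pi(\Lambda^k)w$. So any sequence $\pi(\gamma_n)w$ with $\gamma_n\in\Lambda^k$ has a subsequence that converges weakly to some $w'$ with $\|w'\|\geq\|w\|$. Along this subsequence,
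$$\|\pi(\gamma_n)w-w'\|^2\longrightarrow\|w\|^2-\|w'\|^2\leq0.$$
The convergence therefore holds in norm, which proves the first claim.

Let $\gamma\in\Gamma\setminus\Lambda^4$. For $\lambda,\lambda'\in\Lambda$ we have $\lambda'^{-1}\gamma\lambda\notin\Lambda^2$, so $\langle\pi(\gamma)\pi(\lambda)v,\pi(\lambda')v\rangle=0$ by (a). Passing to the weak closure in each variable in turn, we get $\pi(\gamma)C\perp C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition: Laminar}]
Let $\mathcal K$ be the closed span of the countable set $\pi(\Gamma)w$, and let $\tau(\gamma)$ be the restriction of $\pi(\gamma)$ to $\mathcal K$. With the strong operator topology, the orthogonal group $O(\mathcal K)$ is a second countable metrizable group. Let $H$ be the closure of $\tau(\Gamma)$ in $O(\mathcal K)$.

We claim that $\tau(\Lambda^4)$ is relatively compact. Take a sequence $(\gamma_n)$ in $\Lambda^4$. Each set $\Lambda^4\gamma$ with $\gamma\in\Gamma$ lies in a power of $\Lambda$. By Lemma \ref{Lemma: Minimal vector} and a diagonal argument, we may therefore assume that $\pi(\gamma_n\gamma)w$ and $\pi(\gamma_n^{-1}\gamma)w$ converge for all $\gamma\in\Gamma$. Then $\tau(\gamma_n)$ and $\tau(\gamma_n)^{-1}$ converge strongly to isometries of $\mathcal K$. These are inverse to each other, and the claim follows.

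The set $U:=\{h\in H:\langle hw,w\rangle>0\}$ is an open symmetric neighbourhood of the identity, and $\tau^{-1}(U)\subset\Lambda^4$ by Lemma \ref{Lemma: Minimal vector}. As $\tau(\Gamma)$ is dense, $U$ lies in the compact set $\overline{\tau(\Lambda^4)}$. So $H$ is locally compact and $\tau$ is a good model of $\Lambda^4$.
\end{proof}

\section{Stationary measures and counting on separated sets}\label{Section: Stationary}

We now pass from finite co-volume to stationary measures and back. Each direction is an application of Lemma \ref{Lemma: Counting}.

\begin{proposition}\label{Proposition: Existence}
Let $\Lambda$ be an approximate lattice in $G$ and let $\mu$ be any Borel probability measure on $G$. Then $\Omega_\Lambda$ carries a proper $\mu$-stationary probability measure.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma \ref{Lemma: Unimodular} and put $Z:=\{X\in\Omega_\Lambda:X\cap V\neq\emptyset\}$. Let $\nu_0$ be the image of $m|_{\mathcal F}/m(\mathcal F)$ under $y\mapsto y\Lambda$. Since $gy\Lambda\in Z$ exactly when $y\in g^{-1}V\Lambda$, that lemma gives
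$$(g_*\nu_0)(Z)=\frac{m(\mathcal F\cap g^{-1}V\Lambda)}{m(\mathcal F)}\geq\frac{m(V)}{m(\mathcal F)}>0\qquad(g\in G).$$
The averages $\mu_n*\nu_0$ obey the same lower bound. Let $\nu$ be a weak-$*$ limit point of these averages. It is $\mu$-stationary, because convolution with $\mu$ is weak-$*$ continuous and $\|\mu*\mu_n-\mu_n\|\leq2/n$. As $Z$ is closed, $\nu(Z)\geq m(V)/m(\mathcal F)$. So the restriction of $\nu$ to the invariant set $\Omega_\Lambda\setminus\{\emptyset\}$ is non-zero and stationary, and it remains to normalise it.
\end{proof}

For the converse, one well-chosen measure $\mu$ is enough.

\begin{lemma}\label{Lemma: Balanced}
There is a probability measure $\mu$ on $G$ that is equivalent to $m$, hence admissible, and satisfies $\mu*m=m$.
\end{lemma}

\begin{proof}
Take an integrable Borel function $f_0>0$ and let $f$ be the multiple of $h\mapsto\min(f_0(h),f_0(h^{-1}))$ with integral $1$. Put $\mu:=fm$. Using the right invariance of $m$ twice and $f(xy^{-1})=f(yx^{-1})$, we get for every Borel set $E$
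\begin{align*}
(\mu*m)(E)&=\iint\mathbf 1_E(hy)f(h)\,dm(h)\,dm(y)\\
&=\int_E\int_Gf(yx^{-1})\,dm(y)\,dm(x)=m(E).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{Proposition: Converse}
Let $\Lambda\subset G$ be a uniformly discrete approximate subgroup and let $\mu$ be as in Lemma \ref{Lemma: Balanced}. If $\Omega^{ext}_\Lambda$ carries a proper $\mu$-stationary probability measure $\nu$, then $\Lambda$ is an approximate lattice.
\end{proposition}

We use the mean ergodic theorem in the following form \cite[\S1.1]{Krengel}: if $P$ is a linear contraction of a Hilbert space, then for every vector $\phi$ the averages $\frac1n\sum_{k=1}^nP^k\phi$ converge in norm to a vector fixed by $P$.

\begin{proof}
Since $\nu$ is proper, there is a compact set $K\subset G$ such that the indicator function $\phi$ of $\{X:X\cap K\neq\emptyset\}$ has positive integral. By stationarity and Jensen's inequality, the formula $P\xi(X):=\int\xi(hX)\,d\mu(h)$ defines a contraction of $L^2(\nu)$ that preserves integrals. So the functions
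$$\phi_n(X):=\frac1n\sum_{k=1}^nP^k\phi(X)=\mu_n(\{g:gX\cap K\neq\emptyset\})$$
converge in $L^2(\nu)$ to a Borel function $\psi$ with $P\psi=\psi$ and $\int\psi\,d\nu>0$. From now on $n$ runs through a subsequence along which $\phi_n\to\psi$ almost everywhere. By stationarity again,
$$\iint|\psi(hX)-\psi(X)|^2\,d\mu(h)\,d\nu(X)=2\|\psi\|^2-2\langle P\psi,\psi\rangle=0.$$
Hence $\phi_n(hX)\to\psi(hX)=\psi(X)$ for $\mu\otimes\nu$-almost every $(h,X)$. By Fubini's theorem we can fix one non-empty $X\in\Omega^{ext}_\Lambda$ and a number $c>0$ such that $\phi_n(hX)\to c$ for $\mu$-almost every $h$. Pick $x\in X$ and put $Y:=x^{-1}X\subset\Lambda^2$. As $\mu$ is equivalent to the right invariant measure $m$,
$$\phi_n(yY)\longrightarrow c\qquad\text{for $m$-almost every }y\in G.$$

Let $B$ be given by Lemma \ref{Lemma: Greedy}. If $gyY$ meets $K$, then $y\in g^{-1}K\Lambda^2$. So Fubini's theorem, Lemma \ref{Lemma: Counting} with $A=\Lambda^2$, and $\mu_n*m=m$ give in turn
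\begin{align*}
\int_B\phi_n(yY)\,dm(y)&\leq\int m(B\cap g^{-1}K\Lambda^2)\,d\mu_n(g)\\
&\leq\int m(g^{-1}K)\,d\mu_n(g)=m(K).
\end{align*}
By Fatou's lemma, $c\,m(B)\leq m(K)<\infty$. Since $G=B\Lambda^4\subset BF^3\Lambda$, the set $\mathcal F:=BF^3$ satisfies \eqref{Equation: Covolume}.
\end{proof}

\section{An approximate lattice that is not laminar}\label{Section: Example}

Let $F_2$ be the free group on $a,b$. For $g\in F_2$, let $q(g)$ be the number of occurrences of $ab$ in the reduced word of $g$, minus the number of occurrences of $b^{-1}a^{-1}$. Then $q(g^{-1})=-q(g)$, and $q$ is additive up to an error of at most $1$ on products without cancellation. Any $g,h$ can be written as $g=us$, $h=s^{-1}u'$, $gh=uu'$ without cancellation, so
\begin{equation}\label{Equation: Defect}
|q(g)+q(h)-q(gh)|\leq3.
\end{equation}
Fix an element $\alpha$ of infinite order in $\mathbb T:=\mathbb R/\mathbb Z$.

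\begin{proposition}\label{Proposition: Example}
The set $\Lambda:=\{(g,q(g)\alpha):g\in F_2\}$ is a uniform approximate lattice in $F_2\times\mathbb T$ and is not laminar.
\end{proposition}

\begin{proof}
The set $\Lambda$ is symmetric and contains the identity. By \eqref{Equation: Defect} we have $\Lambda^2\subset(\{e\}\times D)\Lambda$, where $D:=\{j\alpha:|j|\leq3\}$. The compact open subgroup $\{e\}\times\mathbb T$ meets $\Lambda^2$ trivially, and $\Lambda(\{e\}\times\mathbb T)=F_2\times\mathbb T$. So $\Lambda$ is a uniform approximate lattice.

Suppose that $\Xi$ is commensurable with $\Lambda$ and has a good model $\tau$, with $\tau^{-1}(U)\subset\Xi$. Define $\delta(g,t):=t-q(g)\alpha$. By \eqref{Equation: Defect}, $\delta(y\Lambda)\subset\delta(y)+D$ for every $y\in F_2\times\mathbb T$. Hence $\delta(\Xi)$ is finite. Fix $N>|\delta(\Xi)|$.

Choose a neighbourhood of the identity $W$ with $(W^{-1}W)^{2N}\subset U$, and put $S:=\tau^{-1}(W)$. By \eqref{Equation: Covering}, finitely many left translates of $S$ cover $\Lambda$. All the points $(a^n,0)$ lie in $\Lambda$, so two of them lie in the same translate. Thus $(a^i,0)\in S^{-1}S$ for some $i\geq1$. Likewise $(b^j,0)\in S^{-1}S$ for some $j\geq1$. The element $x:=(a^ib^j,0)$ then satisfies $x^k\in\tau^{-1}(U)\subset\Xi$ for $1\leq k\leq N$. But $q((a^ib^j)^k)=k$, so the $N$ values $\delta(x^k)=-k\alpha$ are distinct. This contradicts the choice of $N$.
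\end{proof}

\section{Assembling the proof}\label{Section: End}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}]
(1) An invariant measure is $\mu$-stationary for every $\mu$. So a $\star$-approximate lattice $\Lambda$ is an approximate lattice by Proposition \ref{Proposition: Converse}, and $G$ is unimodular by Lemma \ref{Lemma: Unimodular}. Proposition \ref{Proposition: Laminar} gives a good model of $\Lambda^4$ with second countable target, and Lemma \ref{Lemma: Model set} gives the model set.

(2) The group $F_2\times\mathbb T$ is unimodular. By Proposition \ref{Proposition: Laminar}, an approximate subgroup commensurable with one of its $\star$-approximate lattices is laminar. The uniform approximate lattice of Proposition \ref{Proposition: Example} is not.

(3) This follows from Proposition \ref{Proposition: Existence}.

(4) The measure $\mu$ of Lemma \ref{Lemma: Balanced} is admissible. So if $\Lambda$ is a BH-approximate lattice, there is a proper $\mu$-stationary probability measure on $\Omega_\Lambda\subset\Omega^{ext}_\Lambda$. By Proposition \ref{Proposition: Converse}, $\Lambda$ is an approximate lattice in $G$. The closed subgroup $\overline{\Comm_G(\Lambda)}$ contains $\Lambda$, and Lemma \ref{Lemma: Closed subgroups} finishes the proof.
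\end{proof}

The two arrows of Figure \ref{Figure} not covered by this proof are those leaving strong and uniform approximate lattices. Both follow at once from the definitions.

\begin{thebibliography}{Mac23b}

\bibitem[BM04]{BM}
Michael Baake and Robert V. Moody.
\newblock Weighted Dirac combs with pure point diffraction.
\newblock {\em J. Reine Angew. Math.}, 573:61--94, 2004.

\bibitem[BH18]{BH}
Michael Bj\"orklund and Tobias Hartnick.
\newblock Approximate lattices.
\newblock {\em Duke Math. J.}, 167(15):2903--2964, 2018.

\bibitem[BH23]{BHQuasi}
Michael Bj\"orklund and Tobias Hartnick.
\newblock Dynamics on spaces of quasimorphisms and applications to approximate lattice theory.
\newblock arXiv:2312.14100, 2023.

\bibitem[BHP18]{BHP}
Michael Bj\"orklund, Tobias Hartnick, and Felix Pogorzelski.
\newblock Aperiodic order and spherical diffraction, I: auto-correlation of regular model sets.
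\newblock {\em Proc. Lond. Math. Soc. (3)}, 116(4):957--996, 2018.

\bibitem[Bro81]{Brooks}
Robert Brooks.
\newblock Some remarks on bounded cohomology.
\newblock In {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton University Press, 1981.

\bibitem[dLG61]{dLG}
Karel de Leeuw and Irving Glicksberg.
\newblock Applications of almost periodic compactifications.
\newblock {\em Acta Math.}, 105:63--97, 1961.

\bibitem[Fel62]{Fell}
J. M. G. Fell.
\newblock A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space.
\newblock {\em Proc. Amer. Math. Soc.}, 13:472--476, 1962.

\bibitem[Hru20]{Hru}
Ehud Hrushovski.
\newblock Beyond the Lascar group.
\newblock arXiv:2011.12009, 2020.

\bibitem[HKP22]{HKP}
Ehud Hrushovski, Krzysztof Krupi\'nski, and Anand Pillay.
\newblock Amenability, connected components, and definable actions.
\newblock {\em Selecta Math. (N.S.)}, 28, Paper No. 16, 2022.

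\bibitem[Kre85]{Krengel}
Ulrich Krengel.
\newblock {\em Ergodic theorems}.
\newblock De Gruyter, 1985.

\bibitem[KP23]{KP}
Krzysztof Krupi\'nski and Anand Pillay.
\newblock Generalized locally compact models for approximate groups.
\newblock arXiv:2310.20683, 2023.

\bibitem[Mac20]{MacClosed}
Simon Machado.
\newblock Closed approximate subgroups: compactness, amenability and approximate lattices.
\newblock arXiv:2011.01829, 2020.

\bibitem[Mac23a]{MacHigher}
Simon Machado.
\newblock Approximate lattices in higher-rank semi-simple groups.
\newblock {\em Geom. Funct. Anal.}, 33(4):1101--1140, 2023.

\bibitem[Mac23b]{MacDef}
Simon Machado.
\newblock The definitions of approximate lattices.
\newblock arXiv:2310.10256, 2023.

\bibitem[MW15]{MW}
Jean-Cyrille Massicot and Frank O. Wagner.
\newblock Approximate subgroups.
\newblock {\em J. \'Ec. polytech. Math.}, 2:55--64, 2015.

\bibitem[Mey72]{Meyer}
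Yves Meyer.
\newblock {\em Algebraic numbers and harmonic analysis}.
\newblock North-Holland, 1972.

\bibitem[Str05]{Str}
Nicolae Strungaru.
\newblock Almost periodic measures and long-range order in Meyer sets.
\newblock {\em Discrete Comput. Geom.}, 33(3):483--505, 2005.

\end{thebibliography}

\end{document}
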